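\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{Ex}[lemma]{Example}

\newcommand{\kk}{{\bf k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the description of $n$-ary algebras\\ of the first level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volkov's description of $n$-ary algebras of level one is given a short proof, valid in any characteristic. The isomorphism problem for these algebras is also solved.
\end{abstract}

\section{Introduction}

An algebra in this paper is a finite-dimensional vector space with an $n$-linear multiplication, on which no identities are imposed. One algebra degenerates to another if the multiplication table of the second is a limit of multiplication tables of the first. Every algebra degenerates to the algebra with zero multiplication. The nonzero algebras that have no other proper degeneration are said to have level one.

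Levels were introduced by Gorbatsevich \cite{Gor}. Binary algebras of level one were classified in \cite{KO} over the complex numbers and in \cite{IP} over any infinite field, and those of level two in \cite{KV2}. An account of the area can be found in \cite{KKP}.

For arbitrary $n$, the algebras of level one were described by Volkov \cite{Vol}, whose proof is the only one known to us. It treats separately the algebras of $n$-linear forms and the algebras in which every subspace is a subalgebra. In each case the candidates are characterized by systems of linear equations. The second case also needs a technical vanishing lemma, a case analysis to find the right partition, and an inductive sequence of generalized In\"on\"u--Wigner contractions.

Our purpose is to prove the same theorem without any of these steps. We give each structure constant a weight in $\mathbb Z^m$ and define the height of an algebra as the lexicographically greatest weight of a nonzero constant in any basis. A single contraction shows that an algebra of level one has a multiplication table with all nonzero constants of that weight, and the converse follows from a triangular change of basis. Volkov's two conditions, $p$-anticommutativity and $p$-attractiveness, then turn out to be upper bounds on the height. No result of \cite{Vol} is used. The only external facts needed are that $GL_m$ is irreducible and that the flag variety is projective. As a by-product we answer the question about isomorphisms left open in \cite[Remark 6.1]{Vol}.

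Several of the ideas are not new. Our extremal structures are highest weight vectors, and the link between such vectors and orbits whose closure adds only zero is classical (see \cite{VP,KRZ} for characteristic zero). The use of triangular invariance to exclude degenerations goes back to \cite{GO}, and appears for $n$-ary algebras in \cite{KVF} and \cite[Corollary 4.3]{Vol}. The contraction of Proposition \ref{deg} extends the one applied to $n$-linear forms in \cite[Lemma 4.4]{Vol}. For $n=2$, the space of algebra structures was studied as a $GL_m$-module in \cite{PW}. The simplification comes from counting the upper index in the weight, so that all algebras are treated at once, and from Lemma \ref{last}, which connects the height with Volkov's conditions.

\section{Preliminaries on degenerations}

This section fixes the notation and states the facts on algebraic groups that we rely on.

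The ground field $\kk$ is algebraically closed, of any characteristic. Fix $n\ge2$ and a space $V$ with basis $e=(e_1,\dots,e_m)$. A {\it structure} is an element of $\mathcal A_m=Hom(V^{\otimes n},V)$. The orbits of $G=GL(V)$ on $\mathcal A_m$ are the isomorphism classes of $m$-dimensional algebras, and $O(\mu)$ denotes the orbit of $\mu$. An algebra is called nonzero if its multiplication is nonzero.

The letters $\phi,\psi$ stand for maps $\{1,\dots,n\}\to\{1,\dots,m\}$. For a basis $f=(f_1,\dots,f_m)$ of $V$ with dual basis $f^1,\dots,f^m$, put $f_\phi=(f_{\phi(1)},\dots,f_{\phi(n)})$. The {\it constants} of $\mu$ in the basis $f$ are
$$\mu_\phi^j(f)=f^j\big(\mu(f_\phi)\big),$$
and we abbreviate $\mu_\phi^j(e)$ to $\mu_\phi^j$. Let $\mu[f]$ be the structure whose constants in the basis $e$ are the numbers $\mu_\phi^j(f)$. Then $O(\mu)$ is the set of all $\mu[f]$. Since $\mu[te]=t^{n-1}\mu$, orbits are stable under multiplication by $\kk^*$.

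\begin{Def}
Let $\mu$ and $\lambda$ represent the algebras $A$ and $A'$. Then $A$ {\it degenerates} to $A'$ if $\lambda$ lies in the Zariski closure $\overline{O(\mu)}$. The degeneration is {\it proper} if $A\not\cong A'$. The {\it level} of $A$ is the greatest length of a chain of proper degenerations beginning at $A$.
\end{Def}

Every orbit closure contains $0$, so
\begin{equation}\label{lev}
\mbox{$\mu$ has level one if and only if $\mu\ne0$ and $\overline{O(\mu)}=O(\mu)\cup\{0\}$.}
\end{equation}

Let $B\subset G$ be the group of lower triangular matrices in the basis $e$. We use two standard facts (see \cite{Hum}). First, the variety of bases of $V$ is irreducible, being an open subset of $V^m$. Second, the flag variety $G/B$ is projective, so its image under any morphism to a projective space is closed.

\section{Classes of algebras}

Here we recall the classes of algebras defined in \cite{Vol} and express their definitions in terms of bases.

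Let $\delta_1,\dots,\delta_m$ be the standard basis of $\mathbb Z^m$. For $u,v\in\mathbb Z^m$, say that $u$ {\it exceeds $v$ at $k$} if $u_i=v_i$ for $i<k$ and $u_k>v_k$. Write $u>v$ if this holds for some $k$. This lexicographic order is total and compatible with addition, and $\delta_1>\dots>\delta_m$. Put
$$c(\phi)=\delta_{\phi(1)}+\dots+\delta_{\phi(n)},$$
so that the $i$-th entry of $c(\phi)$ is $|\phi^{-1}(i)|$.

The set of partitions $p=(p_1\ge p_2\ge\dots\ge0)$ of a number $s$ is denoted by $par_s$. All partitions below satisfy $p_{m+1}=0$ and are regarded as elements of $\mathbb Z^m$.

\begin{Def}\label{conditions}
Let $A$ be an $m$-dimensional algebra. Consider subspaces $A_1\subset\dots\subset A_k$ of $A$ with $\dim A_r=r$, and elements $a_1,\dots,a_n\in A$. Call these data {\it $p$-excessive} if the number of indices $i$ with $a_i\in A_r$ equals $p_1+\dots+p_r$ for $r<k$ and is greater than $p_1+\dots+p_k$ for $r=k$.

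For $p\in par_n$, the algebra $A$ is {\it $p$-anticommutative} if $[a_1,\dots,a_n]=0$ for all $p$-excessive data. For $p\in par_{n-1}$, it is {\it $p$-attractive} if $[a_1,\dots,a_n]\in A_k$ for all $p$-excessive data.
\end{Def}

\begin{Def}\label{minimal}
We call $A$ an {\it algebra of an $n$-linear form} if it has an element $a\ne0$ such that all products lie in $\la a\ra$ and every product having $a$ as an argument is zero. Thus $[a_1,\dots,a_n]=\Delta(a_1,\dots,a_n)a$ for an $n$-linear form $\Delta$.

Let $p\in par_n$ and $p_m=0$. Such an algebra is {\it $p$-minimal} if it is $p$-anticommutative and is represented by a structure $\mu$ for which $\mu_\phi^j\ne0$ implies $j=m$ and $c(\phi)=p$.
\end{Def}

\begin{Def}\label{maximal}
Let $p\in par_{n-1}$ and $p_{m+1}=0$. An algebra is {\it maximally $p$-attractive} if it is $p$-attractive and is represented by a structure $\mu$ for which $\mu_\phi^j\ne0$ implies $c(\phi)=p+\delta_j$.
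\end{Def}

\begin{lemma}\label{bases}
A structure $\mu$ is $p$-anticommutative (respectively, $p$-attractive) if and only if $\mu(f_\phi)=0$ (respectively, $\mu(f_\phi)\in\la f_1,\dots,f_k\ra$) for every basis $f$ and all $\phi$ and $k$ such that $c(\phi)$ exceeds $p$ at $k$.
\end{lemma}

\begin{proof}
For necessity, take $A_r=\la f_1,\dots,f_r\ra$ and $a_i=f_{\phi(i)}$. For sufficiency, take $p$-excessive data and a basis $f$ with $A_r=\la f_1,\dots,f_r\ra$ for $r\le k$. Expanding the $a_i$ in this basis writes $\mu(a_1,\dots,a_n)$ as a combination of products $\mu(f_\phi)$ for which
$$c(\phi)_1+\dots+c(\phi)_r\ge p_1+\dots+p_r\qquad(r\le k),$$
with strict inequality for $r=k$. Each such $c(\phi)$ exceeds $p$ at some $l\le k$, so $\mu(f_\phi)$ is zero (respectively, lies in $A_l\subset A_k$).
\end{proof}

\section{Extremal structures}

In this section the algebras of level one are characterized by the weights of their constants.

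\begin{Def}
The {\it weight} of the constant $\mu_\phi^j(f)$ is $c(\phi)-\delta_j\in\mathbb Z^m$. The {\it height} $h(\mu)$ of a nonzero structure $\mu$ is the greatest weight of a nonzero constant $\mu_\phi^j(f)$, over all $\phi$, $j$ and all bases $f$. A structure $\mu$ is {\it homogeneous of weight $w$} if all its nonzero constants in the basis $e$ have weight $w$. It is {\it extremal} if it is nonzero and homogeneous of weight $h(\mu)$.
\end{Def}

There are finitely many weights, so the height exists, and it is constant on orbits. Each structure is uniquely a sum $\mu=\sum_v\mu_v$ with $\mu_v$ homogeneous of weight $v$. Note that a nonzero homogeneous structure of weight $w$ is extremal as soon as $h(\mu)\le w$.

Let $f$ be a lower triangular basis, that is, $f_i\in t_ie_i+\la e_{i+1},\dots,e_m\ra$ with $t_i\in\kk^*$. Then $f^j\in t_j^{-1}e^j+\la e^1,\dots,e^{j-1}\ra$. Hence $\mu_\phi^j(f)$ is a combination of the constants $\mu_\psi^s$ with $\psi(r)\ge\phi(r)$ for all $r$ and $s\le j$. Increasing a lower index or decreasing the upper index lowers the weight. So, for $v=c(\phi)-\delta_j$,
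\begin{equation}\label{tri}
\mu_\phi^j(f)=t_1^{v_1}\cdots t_m^{v_m}\,\mu_\phi^j+\big(\mbox{a combination of constants $\mu_\psi^s$ of weight $<v$}\big).
\end{equation}
If $f_i=t_ie_i$ for all $i$, the second summand is absent.

\begin{prop}\label{deg}
The orbit closure of any nonzero structure contains an extremal structure.
\end{prop}

\begin{proof}
Let $w$ be the height of the given structure, and choose $\mu$ in its orbit with $\mu_w\ne0$. Put $\ell(v)=\sum_i(n+2)^{m-i}v_i$. The entries of a weight lie between $-1$ and $n$, so $\ell(v)<\ell(w)$ for every weight $v<w$. For $t\in\kk^*$, pass to the basis $f_i=t^{-\ell(\delta_i)}e_i$ and multiply the resulting structure by $t^{\ell(w)}$. By \eqref{tri},
$$\mu_w+\sum_{v<w}t^{\ell(w)-\ell(v)}\mu_v\in O(\mu).$$
This is a polynomial in $t$ with value $\mu_w$ at $t=0$, so $\mu_w\in\overline{O(\mu)}$.

The vanishing of all constants of weight $>w$ in all bases is a system of linear equations on a structure. It holds on $O(\mu)$, and therefore at $\mu_w$. Thus $h(\mu_w)\le w$, and $\mu_w$ is extremal.
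\end{proof}

\begin{prop}\label{crit}
An algebra has level one if and only if it is represented by an extremal structure.
\end{prop}

\begin{proof}
Necessity follows from \eqref{lev} and Proposition \ref{deg}.

Conversely, let $\mu$ be extremal of weight $w$, and let $f$ be a lower triangular basis. For $v\le w$, the second summand in \eqref{tri} is zero because $\mu$ is homogeneous. For $v>w$, both $\mu_\phi^j(f)$ and $\mu_\phi^j$ are zero because $h(\mu)=w$. Hence
\begin{equation}\label{eig}
\mu[f]=t_1^{w_1}\cdots t_m^{w_m}\,\mu.
\end{equation}
So $B$ fixes the point $\kk\mu$ of the projective space $\mathbb P(\mathcal A_m)$. The $G$-orbit of this point is then the image of a morphism from $G/B$, and is closed. The affine cone over it is $O(\mu)\cup\{0\}$, which is therefore closed too. By \eqref{lev}, $\mu$ has level one.
\end{proof}

\section{Heights and partitions}

We now find the possible heights and show that the conditions of Definition \ref{conditions} are bounds on the height. Throughout the section, $\mu$ is a nonzero structure.

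\begin{lemma}\label{shape}
Either $h(\mu)=p$ for some $p\in par_{n-1}$ with $p_{m+1}=0$, or $h(\mu)=p-\delta_m$ for some $p\in par_n$ with $p_m=0$.
\end{lemma}

\begin{proof}
Reordering a basis permutes the entries of the weights, so the entries of $h(\mu)$ are non-increasing by maximality. The entries of any weight add up to $n-1$ and are non-negative, except possibly for one entry equal to $-1$. In $h(\mu)$ such an entry must be the last one.
\end{proof}

\begin{lemma}\label{last}
In some basis, $\mu$ has a nonzero constant of weight $h(\mu)$ with upper index $m$.
\end{lemma}

\begin{proof}
Take a nonzero constant $\mu_\phi^j(f)$ of weight $w=h(\mu)$, and assume that $j<m$. For $t\in\kk$, let $g$ be the basis obtained from $f$ by replacing $f_j$ with $f_j+tf_m$. Then $g^m=f^m-tf^j$. The constant $\mu_\phi^m(g)$ has weight $w+\delta_j-\delta_m>w$, so
$$(f^m-tf^j)\big(\mu(g_\phi)\big)=0\quad\mbox{for all }t\in\kk.$$
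The coefficient of $t$ in this identity gives
$$\sum_\psi\mu_\psi^m(f)=\mu_\phi^j(f)\ne0,$$
where $\psi$ runs over the maps obtained from $\phi$ by changing one occurrence of the value $j$ to $m$. So some $\mu_\psi^m(f)$ is nonzero, and its weight is $c(\psi)-\delta_m=c(\phi)-\delta_j=w$.
\end{proof}

\begin{prop}\label{bounds}
\begin{enumerate}
\item Let $p\in par_{n-1}$ and $p_{m+1}=0$. Then $\mu$ is $p$-attractive if and only if $h(\mu)\le p$.
\item Let $p\in par_n$ and $p_m=0$, and let $\mu$ represent an algebra of an $n$-linear form. Then $\mu$ is $p$-anticommutative if and only if $h(\mu)\le p-\delta_m$.
\end{enumerate}
\end{prop}

\begin{proof}
We check the conditions of Lemma \ref{bases}.

1. Let $h(\mu)\le p$, and let $c(\phi)$ exceed $p$ at $k$. For $j>k$ we have $c(\phi)-\delta_j>p$, so $\mu_\phi^j(f)=0$ in every basis $f$. This means that $\mu(f_\phi)\in\la f_1,\dots,f_k\ra$.

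If $h(\mu)>p$, then Lemma \ref{last} gives a constant $\mu_\phi^m(f)\ne0$ such that $c(\phi)-\delta_m$ exceeds $p$ at some $k$. These two vectors have the same sum of entries, so $k<m$. Hence $c(\phi)$ also exceeds $p$ at $k$, while $\mu(f_\phi)\notin\la f_1,\dots,f_k\ra$.

2. Let $h(\mu)\le p-\delta_m$ and $c(\phi)>p$. With $\Delta$ and $a$ as in Definition \ref{minimal}, we have $\Delta(f_\phi)f^m(a)=\mu_\phi^m(f)=0$ for every basis $f$. The bases with $f^m(a)\ne0$ form a nonempty open subset of the irreducible variety of bases. Therefore $\Delta(f_\phi)=0$, and so $\mu(f_\phi)=0$, for every $f$.

If $h(\mu)>p-\delta_m$, then Lemma \ref{last} gives a constant $\mu_\phi^m(f)\ne0$ with $c(\phi)>p$. In particular, $\mu(f_\phi)\ne0$.
\end{proof}

\section{Main Theorem}

We can now derive the theorem of \cite{Vol}. After it we treat the isomorphism problem and a ternary example.

\begin{Mtheorem}
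The $m$-dimensional $n$-ary algebras of level one are exactly the following:
\begin{enumerate}
\item the nonzero maximally $p$-attractive algebras, for $p\in par_{n-1}$ with $p_{m+1}=0$;
\item the $p$-minimal algebras of nonzero $n$-linear forms, for $p\in par_n$ with $p_m=0$.
\end{enumerate}
\end{Mtheorem}

\begin{proof}
By Proposition \ref{crit}, an algebra has level one if and only if it is represented by a structure $\mu\ne0$ that is homogeneous of some weight $w$ and satisfies $h(\mu)\le w$. In that case $w=h(\mu)$, so only the two kinds of weights listed in Lemma \ref{shape} can occur.

Let $w=p$, where $p\in par_{n-1}$ and $p_{m+1}=0$. Homogeneity says that $\mu_\phi^j\ne0$ implies $c(\phi)=p+\delta_j$. By Proposition \ref{bounds}, the inequality $h(\mu)\le w$ says that $\mu$ is $p$-attractive. These are the two requirements of Definition \ref{maximal}.

Let $w=p-\delta_m$, where $p\in par_n$ and $p_m=0$. Since $w_m=-1$, homogeneity says that $\mu_\phi^j\ne0$ implies $j=m$ and $c(\phi)=p$. Such a structure represents an algebra of a nonzero $n$-linear form, with $a=e_m$. By Proposition \ref{bounds}, the inequality $h(\mu)\le w$ then says that $\mu$ is $p$-anticommutative. These are the requirements of Definition \ref{minimal}.
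\end{proof}

Let $H_w$ be the space of homogeneous structures $\mu$ of weight $w$ such that $\mu[f]=\mu$ for every lower triangular basis $f$ with $t_1=\dots=t_m=1$. It is defined by the linear equations expressing invariance under the substitutions $e_x\mapsto e_x+te_y$ for $x<y$ (compare \cite[Propositions 4.2 and 5.3]{Vol}).

\begin{coro}\label{iso}
The extremal structures of weight $w$ are the nonzero elements of $H_w$. Two extremal structures are isomorphic if and only if they are proportional. Hence the isomorphism classes of $m$-dimensional algebras of level one correspond bijectively to the points of the disjoint union of the projective spaces $\mathbb P(H_w)$.
\end{coro}

\begin{proof}
An extremal structure of weight $w$ lies in $H_w$ by \eqref{eig}. Conversely, let $0\ne\mu\in H_w$. Consider a basis $f$ whose matrix is a product $LU$, with $L$ lower unitriangular and $U$ upper triangular. The change of basis $L$ does not alter the constants of $\mu$. For the change of basis $U$, formula \eqref{tri} holds with ``$>v$'' in place of ``$<v$'', by the same expansion. Therefore
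$$\mu[f]_v=0\ \mbox{ for }v>w,\qquad\mu[f]_w\in\kk\mu.$$
Both conditions on $f$ are closed. The products $LU$ are dense in $G$, since they include all matrices with nonzero leading principal minors. So both conditions hold for every basis $f$.

The first condition shows that $\mu$ is extremal. If $\mu[f]$ is extremal too, then its weight is $h(\mu)=w$, and the second condition gives $\mu[f]\in\kk\mu$. Finally, proportional nonzero structures are isomorphic because orbits are stable under $\kk^*$.
\end{proof}

\begin{Ex}
Let $n=3$, $m\ge3$ and $\omega(x,y)=e^1(x)e^2(y)-e^2(x)e^1(y)$. The form $\omega$ is unchanged by lower unitriangular changes of basis, so the structure
$$[x,y,z]=\alpha_1\,\omega(y,z)x+\alpha_2\,\omega(z,x)y+\alpha_3\,\omega(x,y)z$$
lies in $H_{\delta_1+\delta_2}$ for all $\alpha_1,\alpha_2,\alpha_3\in\kk$. The parameters can be read off from the products $[e_3,e_1,e_2]$, $[e_2,e_3,e_1]$ and $[e_1,e_2,e_3]$. By Corollary \ref{iso}, the points $(\alpha_1:\alpha_2:\alpha_3)\in\mathbb P^2$ give pairwise non-isomorphic algebras of level one.

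The ternary list in \cite[Example 6.4, item 5]{Vol} imposes the restriction $\alpha_1+\alpha_2+\alpha_3=0$, and so is incomplete. For instance, if $m=3$ and the characteristic is not $3$, it omits the anticommutative algebra with $[e_1,e_2,e_3]=e_3$, which corresponds to the point $(1:1:1)$. This concerns only that list and not the Main Theorem.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{Gor} V. V. Gorbatsevich, On contractions and degeneracy of finite-dimensional algebras, Soviet Math. (Iz. VUZ) 35 (1991), no. 10, 17--24.

\bibitem{GO} F. Grunewald, J. O'Halloran, Varieties of nilpotent Lie algebras of dimension less than six, J. Algebra 112 (1988), 315--325.

\bibitem{Hum} J. E. Humphreys, Linear Algebraic Groups, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{IP} N. M. Ivanova, C. A. Pallikaros, On degenerations of algebras over an arbitrary field, arXiv:1702.02647.

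\bibitem{KKP} I. Kaygorodov, M. Khrypchenko, P. P\'aez-Guill\'an, The geometric classification of non-associative algebras: a survey, arXiv:2410.10825.

\bibitem{KV2} I. Kaygorodov, Yu. Volkov, Complete classification of algebras of level two, arXiv:1710.08943.

\bibitem{KVF} I. Kaygorodov, Yu. Volkov, Degenerations of Filippov algebras, arXiv:1911.00358.

\bibitem{KO} A. Kh. Khudoyberdiyev, B. A. Omirov, The classification of algebras of level one, arXiv:1301.5777.

\bibitem{KRZ} H. Kraft, A. Regeta, S. Zimmermann, Small $G$-varieties, Canad. J. Math., published online 2023.

\bibitem{PW} C. A. Pallikaros, H. N. Ward, Linear degenerations of algebras and certain representations of the general linear group, arXiv:2008.01206.

\bibitem{VP} \`E. B. Vinberg, V. L. Popov, On a class of quasihomogeneous affine varieties, Math. USSR-Izv. 6 (1972), no. 4, 743--758.

\bibitem{Vol} Yu. Volkov, $n$-ary algebras of the first level, arXiv:1910.10200. Statement numbers refer to the arXiv text.

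\end{thebibliography}

\end{document}
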